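\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Sr}{S^{\mathrm{rad}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Sidon constants of Dirichlet polynomials\\ with and without random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Carando, Defant and Sevilla-Peris showed that the Sidon constant of Dirichlet
polynomials of length $x$ and its random-sign analogue obey the same formula
$\sqrt{x}\exp(-(1/\sqrt2+o(1))\sqrt{\log x\log\log x})$. We find the exact order of the
random-sign constant. It is $\sqrt{M(x)}$, where $M(x)$ is the greatest number of integers up to
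$x$ that share their largest prime factor. We determine the Sidon constant itself up to a power of
$\log x$, and prove that the quotient of the two constants tends to infinity.
\end{abstract}

\section{Introduction}

The abscissas of absolute and of uniform convergence of a Dirichlet series $\sum a_nn^{-s}$ differ
by at most $1/2$. This bound is due to Bohr, and Bohnenblust and Hille \cite{BH} showed that it is
optimal. Hartman \cite{Ha} found that the optimal bound is still $1/2$ if one asks for uniform
convergence of $\sum\varepsilon_na_nn^{-s}$ for almost all signs $\varepsilon_n=\pm1$. The
quantitative versions of these two theorems concern the growth of
\[
S(x):=\sup_{D\neq0}\frac{\sum_{n\le x}|a_n|}{\|D\|_\infty}
\qquad\text{and}\qquad
\Sr(x):=\sup_{D\neq0}\frac{\sum_{n\le x}|a_n|}{\|D\|_{\rad}}\,.
\]
Here $D=\sum_{n\le x}a_nn^{-s}$, $\|D\|_\infty=\sup_{t\in\mathbb R}|D(it)|$, and
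$\|D\|_{\rad}=\E\|\sum\varepsilon_na_nn^{-s}\|_\infty$ with independent symmetric signs.

\paragraph{Dirichlet polynomials on the torus.}
The letters $p,q$ denote primes, $v_p(n)$ is the exponent of $p$ in $n$, $P^+(n)$ is the largest
prime factor of $n$ (with $P^+(1)=1$), and $\tau(n)$ is the number of divisors. For $z=(z_p)_p$ put
$z(n)=\prod_pz_p^{v_p(n)}$. A \emph{polynomial} is a finite sum $f(z)=\sum\hat f(n)z(n)$, and
$\|f\|_r$ is its $L_r$-norm for the Haar probability on the torus. By Bohr's lemma,
$\|D\|_\infty=\|\sum a_nz(n)\|_\infty$. We shall use Helson's inequality \cite{He}:
\begin{equation}\label{helson}
\Big(\sum_n|\hat f(n)|^2/\tau(n)\Big)^{1/2}\le\|f\|_1\,.
\end{equation}
Throughout, $x$ is large, $\log_k$ is the $k$-fold iterated logarithm, and
\[
T:=\sqrt{\log x\log_2x}\,,\qquad U:=\sqrt{\log x/\log_2x}\,.
\]
The constants implied by $\ll$ and $\asymp$ are absolute. So is $C$, whose value may change from
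line to line.

\paragraph{State of the art.}
The work of Konyagin and Queff\'elec \cite{KQ}, de la Bret\`eche \cite{dlB}, and Defant, Frerick,
Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS} gives
\begin{equation}\label{old}
S(x)=\sqrt x\,\exp\big((-1+\Delta(x))\,T/\sqrt2\big),\qquad\Delta(x)\to0\,.
\end{equation}
Carando, Defant and Sevilla-Peris extended Hartman's theorem to Hardy-type series with values in a
Banach space \cite[Theorem~8]{CDS}. They sharpened its scalar case by showing that $\Sr(x)\le S(x)$
and that $\Sr(x)$ also satisfies \eqref{old} \cite[Theorem~11]{CDS}. The best error term that we
know of is Brevig's \cite{Br}:
\begin{equation}\label{brevig}
-\frac12\,\frac{\log_3x}{\log_2x}+O\Big(\frac1{\log_2x}\Big)\le\Delta(x)\le
3\,\frac{\log_3x}{\log_2x}+O\Big(\frac1{\log_2x}\Big).
\end{equation}
This leaves a factor $\exp(CU\log_3x)$ undetermined. For $m$-homogeneous polynomials in at least
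$m^2$ variables, Pellegrino and Teixeira \cite{PT} recently determined the Sidon constant up to a
power of $m$, by proving that the Bohnenblust--Hille constants grow polynomially. In their setting
all variables play the same role, whereas the condition $n\le x$ weights the primes unequally.

\paragraph{Summary.}
Define
\[
M(x):=\max_p\#\{n\le x:P^+(n)=p\}\,.
\]
Our first main result (Theorem~\ref{thmrad}) replaces the formula of \cite[Theorem~11]{CDS} for
$\Sr(x)$ by the exact order of magnitude:
\begin{equation}\label{A}
\Sr(x)\asymp\sqrt{M(x)}\asymp\frac{\sqrt x}{(\log x)^{1/4}}
\exp\Big(-\sqrt{\nu\log x}+\frac12\int_0^\nu\frac{e^t-1}{t}\,dt+\frac{3\nu}4\Big).
\end{equation}
Here $\nu=\nu(x)\sim\frac12\log_2x$ solves $e^\nu=1+\sqrt{\nu\log x}-\nu$, and the evaluation of
$M(x)$ is due to McNew \cite{Mc}. Our second main result (Theorem~\ref{thmsid}) is
\begin{equation}\label{B}
\frac{\sqrt{\log_2x}}{\log_3x}\,\sqrt{M(x)}\ll S(x)\ll(\log x)^C\sqrt{M(x)}\,.
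\end{equation}
Thus $S(x)/\Sr(x)\to\infty$: the two constants have different orders, although both satisfy
\eqref{old}. The estimates \eqref{B} also close the gap in \eqref{brevig}
(Corollary~\ref{cor}). We do not determine the exact order of $S(x)$ within \eqref{B}.

Section~2 contains the preliminaries and Section~3 proves \eqref{A}. In Section~4 we prove an
interpolated form of \eqref{helson}, which takes over the role that the Bohnenblust--Hille
inequality has in earlier work. Section~5 proves \eqref{B}.

\section{The function $\boldsymbol{M(x)}$ and friable integers}

Let $\mathcal F(X,y)=\{n\le X:P^+(n)\le y\}$ be the set of $y$-friable integers up to $X$, and let
$\Psi(X,y)$ be its cardinality. Then $M:=M(x)=\max_p\Psi(x/p,p)$. A prime attaining the maximum is
called \emph{popular}. By \cite[Theorems~1.1 and~1.2]{Mc}, a popular prime $y$ satisfies
$\log y\sim T/\sqrt2$, and the second relation in \eqref{A} holds. In particular (see
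\cite[Section~4]{Mc}, where this coarser form is credited to De Koninck),
\begin{equation}\label{Mrough}
M=x\exp\Big(-\sqrt{2\log x\,\big(\log_2x+\log_3x-2-\log2+o(1)\big)}\Big)=xe^{-(\sqrt2+o(1))T}.
\end{equation}

Suppose that $\sqrt x\le X\le x$ and $T/8\le\log y\le2T$. Put $u=\log X/\log y$ and
$\zeta(\alpha,y)=\prod_{p\le y}(1-p^{-\alpha})^{-1}$, and define the saddle point
$\alpha=\alpha(X,y)$ by
\begin{equation}\label{saddle}
\sum_{p\le y}\frac{\log p}{p^\alpha-1}=\log X\,.
\end{equation}
The following standard estimates hold uniformly in this range:
\begin{gather}
y^{1-\alpha}\sim u\log u\asymp\log y\,,\qquad\text{and hence}\qquad
\frac1{5U}\le1-\alpha\le\frac5U\,;\label{alpha}\\
\Psi(X,y)=Xe^{-(1+o(1))u\log u},\qquad X^\alpha\zeta(\alpha,y)\ll\Psi(X,y)\log x\,;\label{rankin}\\
\Psi(X/d,y)\ll d^{-\alpha}\Psi(X,y)\ \ (d\ge1),\qquad
\Psi(X/d,y)\sim d^{-\alpha}\Psi(X,y)\ \ (1\le d\le y^2).\label{local}
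\end{gather}
For \eqref{alpha} and \eqref{rankin} see \cite{HT} or \cite[Chapter~III.5]{Te}; for \eqref{local}
see \cite[Th\'eor\`eme~2.4]{BT} and \cite[Theorem~3]{HT}.

When $y$ is a popular prime and $X=x$, we write $\Psi=\Psi(x,y)$ and $N=\pi(y)$. In this case
\eqref{alpha} and \eqref{local} give
\begin{equation}\label{popular}
y^\alpha\asymp N,\qquad M\asymp y^{-\alpha}\Psi\asymp\Psi/N\,.
\end{equation}

Both of our lower estimates use the next lemma. The entropy method was applied to random friable
Dirichlet polynomials by Lifshits and Weber \cite{LW}; the net below is chosen so that no logarithm
is lost.

\begin{lemma}\label{entropy}
Let $y$ be popular and $\alpha=\alpha(x,y)$. Let $(c_{i,m})$ be a finite family of complex numbers
with $P^+(m)\le y$, and suppose that
\[
\sum_i\sum_{m:\,q^j\mid m}|c_{i,m}|^2\le\sigma^2q^{-j\alpha}\qquad(q\le y,\ j\ge0).
\]
Then for $t\ge0$ and independent signs $\varepsilon_{i,m}$, with probability at least
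$1-4e^{-t^2}$,
\[
\sup_{z\in\T^N}\sum_i\Big|\sum_m\varepsilon_{i,m}c_{i,m}z(m)\Big|
\le\sum_i\Big(\sum_m|c_{i,m}|^2\Big)^{1/2}+C\sigma(\sqrt N+t)\,.
\]
\end{lemma}

\begin{proof}
Let $Y(z)$ be the expression under the supremum. Its mean is at most the first term on the right.
Put $Y_0=Y-\E Y$. The increment $Y_0(z)-Y_0(z')$ is a sum over $i$ of independent centred
variables. Before centring, the $i$th of them is at most
$|\sum_m\varepsilon_{i,m}c_{i,m}(z(m)-z'(m))|$ in modulus. By \cite[Section~2.6]{Ve} the increment
therefore has subgaussian norm $\ll\varrho(z,z')$, where
\[
\varrho(z,z')^2=\sum_{i,m}|c_{i,m}|^2|z(m)-z'(m)|^2\le4\sigma^2 .
\]
In the same way $Y_0(z)$ has subgaussian norm $\ll\sigma$. Since
$|z(m)-z'(m)|^2\le2\sum_qv_q(m)|z_q-z'_q|$, the hypothesis and \eqref{popular} give
\[
\varrho(z,z')^2\ll\sigma^2\sum_{q\le y}q^{-\alpha}|z_q-z_q'|
\ll\frac{\sigma^2}N\sum_{q\le y}\frac yq\,|z_q-z_q'|\,.
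\]
For $0<\kappa\le1$ let each $z_q$ run through the $\lceil y/(q\kappa^2)\rceil$th roots of unity.
This gives a $C\kappa\sigma$-net for $\varrho$. The logarithm of its cardinality is
$\ll N\log(2/\kappa)$, because $\sum_{q\le y}\log(y/q)=\int_2^y\pi(v)\,dv/v\ll N$. So the entropy
integral is $\ll\sigma\sqrt N$. Dudley's inequality \cite[Theorem~8.1.6]{Ve} now gives
$\sup_{z,z'}|Y_0(z)-Y_0(z')|\ll\sigma(\sqrt N+t)$ with probability at least $1-2e^{-t^2}$. It
remains to add the tail bound for $Y_0$ at one point.
\end{proof}

\section{The exact order for random signs}

\begin{theorem}\label{thmrad}
We have $\sqrt{M(x)}\ll\Sr(x)\le7\sqrt{M(x)}$.
\end{theorem}

The upper estimate comes from the following inequality. Lifshits and Weber
\cite[Proposition~3.2]{LW} have a version in which the largest prime factor lies above a fixed
threshold and all other prime factors lie below it. Choosing the variables one at a time, as in the
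greedy algorithm for spin glasses, removes this restriction.

\begin{proposition}\label{greedy}
Every Dirichlet polynomial $D=\sum a_nn^{-s}$ satisfies
\[
\sum_p\Big(\sum_{P^+(n)=p}|a_n|^2\Big)^{1/2}\le4\sqrt2\,\|D\|_{\rad}\,.
\]
\end{proposition}

\begin{proof}
Let $\sigma_p$ be the $p$th term on the left, and let $f_p(z)=\sum_{P^+(n)=p}\varepsilon_na_nz(n)$.
We choose $z_2,z_3,z_5,\ldots\in\T$ in this order, so that $z_p$ depends only on the signs
$\varepsilon_n$ with $P^+(n)\le p$. Given the earlier coordinates, let $h(w)$ be the value of
$\re f_p$ at $z_p=w$, and take for $z_p$ a point where $h$ is maximal.

Since $h$ has mean zero on $\T$, we have $\max h\ge\frac12\int|h|$. Condition on the signs with
$P^+(n)<p$. Then $h=\sum_{P^+(n)=p}\varepsilon_nt_n$ with fixed real functions $t_n$ satisfying
$|t_n|\le|a_n|$ and $\int t_n^2=|a_n|^2/2$. If $\sigma_p>0$, Khinchin's inequality gives
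\[
\E\max h\ge\frac1{2\sqrt2}\int\Big(\sum t_n^2\Big)^{1/2}
\ge\frac1{2\sqrt2\,\sigma_p}\int\sum t_n^2=\frac{\sigma_p}{4\sqrt2}\,.
\]
At the chosen point $z$ we obtain
$\|D\|_{\rad}\ge\E\re(\varepsilon_1a_1+\sum_pf_p(z))\ge\sum_p\sigma_p/(4\sqrt2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrad}]
By the Cauchy--Schwarz inequality and Proposition~\ref{greedy},
\[
\sum_{n\le x}|a_n|\le|a_1|+\sqrt M\sum_p\sigma_p\le(1+4\sqrt{2M})\,\|D\|_{\rad}
\le7\sqrt M\,\|D\|_{\rad}\,.
\]
Conversely, let $y$ be popular and $D=\sum_{n\in\mathcal F(x,y)}n^{-s}$. By \eqref{local},
Lemma~\ref{entropy} applies with a single index $i$ and $\sigma^2=C\Psi$. Integrating the tail
bound gives $\|D\|_{\rad}\ll\sqrt{\Psi N}$. Hence $\Sr(x)\gg\sqrt{\Psi/N}\asymp\sqrt M$.
\end{proof}

The polynomial used for the lower estimate is the one from \cite{dlB,CDS}. With our choice of $y$,
the Kahane--Salem--Zygmund inequality used there gives $\Sr(x)\gg\sqrt{M/\log_2x}$.

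\section{An interpolated Helson inequality}

For the integers that matter in our problem, the weight $\tau(n)$ in \eqref{helson} is exponentially
large in $U$. We show that most of it can be traded for a small power of $\|f\|_\infty$.

Let $B_0,B_1,\dots,B_J$ be disjoint finite sets of primes, with $B_j\ne\emptyset$ and
$P_j:=\min B_j$ for $j\ge1$. Let $\mathcal N$ be the set of integers $n=n_0n_1\cdots n_J$ such that
all prime factors of $n_0$ lie in $B_0$ and $n_j\in B_j\cup\{1\}$ for $j\ge1$. For a finitely
supported family $b=(b_n)_{n\in\mathcal N}$ and a polynomial $f$ put
\[
\|b\|=\Big(\sum\tau(n_0)|b_n|^2\Big)^{1/2},\qquad[b]=\Big(\sum n|b_n|^4\Big)^{1/4},\qquad
\langle f,b\rangle=\sum\hat f(n)b_n\,.
\]

\begin{proposition}\label{interp}
Let $0<\theta\le1/4$, and suppose that $P_j\ge\theta^{-16}$ for $1\le j\le J$. Then
\[
|\langle f,b\rangle|\le\Lambda\,\big(\|f\|_1\|b\|\big)^{1-\theta}\big(\|f\|_\infty[b]\big)^\theta,
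\qquad
\Lambda=\exp\Big(\theta\sum_{p\in B_0\cup\dots\cup B_J}\frac1p+C_0\sum_{j=1}^JP_j^{-\theta/8}\Big),
\]
where $C_0$ is an absolute constant.
\end{proposition}

We remove one block at a time. Within a block, $b$ is split into a part carried by few primes, a
part of low rank, and a part of small operator norm, in the spirit of the matrix decompositions of
Frieze and Kannan \cite{FK}. The first two parts gain a power of $P_j$ in the factor
$\|f\|_\infty[b]$. The third costs almost nothing, by concentration of measure.

\begin{proof}
We use induction on $J$. If $J=0$, then $|\langle f,b\rangle|\le\|f\|_1\|b\|$ by \eqref{helson},
and also
\[
|\langle f,b\rangle|\le\|f\|_2\Big(\sum|b_n|^2\Big)^{1/2}
\le\|f\|_\infty[b]\prod_{p\in B_0}(1-1/p)^{-1/4}.
\]
The claim follows by taking a weighted geometric mean.

Let $J\ge1$ and $b\neq0$. Write $B=B_J$, $P=P_J$ and $\gamma=\exp(\sum_{p\in B}1/p)$. Let
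$\mathcal N'$ and $\Lambda'$ correspond to $B_0,\dots,B_{J-1}$, and put
$W=(\|f\|_1\|b\|)^{1-\theta}(\|f\|_\infty[b])^\theta$. Define families on $\mathcal N'$ by
$b^0=(b_n)_n$ and $b^p=(b_{pn})_n$ for $p\in B$. Then
\[
\|b\|^2=\|b^0\|^2+\sum_{p\in B}\|b^p\|^2,\qquad[b]^4=[b^0]^4+\sum_{p\in B}p\,[b^p]^4 .
\]
For $v\in\mathbb C^B$ let $Av=\sum v_pb^p$. We regard $A$ as an operator from Euclidean space to
the inner product space with norm $\|\cdot\|$. Let $f_v$ be the polynomial obtained from $f$ by
setting $(z_p)_{p\in B}=v$, and let
$F(v)=\int_\T f_{\lambda v}\bar\lambda\,d\lambda=\sum_{p\in B}v_pf^p$ be its part linear in $v$.
Below, $w$ is uniformly distributed on $\T^B$.

\emph{Step 1: moment estimates.} Let $Q$ be an orthogonal projection on $\mathbb C^B$. Every linear
form $\ell(w)$ satisfies $\E|\ell|^4\le2(\E|\ell|^2)^2$, and hence
$(\E|\ell|^2)^{1/2}\le\sqrt2\,\E|\ell|$. By this and Minkowski's inequality,
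\begin{equation}\label{m1}
\big(\E\|F(\overline{Qw})\|_1^2\big)^{1/2}\le\Big\|\Big(\sum_p|f^p|^2\Big)^{1/2}\Big\|_1
\le\sqrt2\,\E\|F(w)\|_1\le\sqrt2\,\|f\|_1\,.
\end{equation}
The maximum principle and orthogonality give, respectively,
\begin{equation}\label{m2}
\|F(v)\|_\infty\le\|v\|_\infty\|f\|_\infty\,,\qquad
\E\|AQw\|^2\le\E\|b^0+AQw\|^2\le\|b\|^2 .
\end{equation}
For scalars $c_0,c_p$ and $\ell=\sum c_p(Qw)_p$ we have $\E|\ell|^2\le\sum|c_p|^2$, so that
\begin{align*}
\E|c_0+\ell|^4&=|c_0|^4+4|c_0|^2\E|\ell|^2+\E|\ell|^4\le\Big(|c_0|^2+2\sum|c_p|^2\Big)^2\\
&\le\Big(1+\sum\frac4p\Big)\Big(|c_0|^4+\sum p|c_p|^4\Big).
\end{align*}
Applying this to each coordinate $n\in\mathcal N'$ we get
\begin{equation}\label{m3}
\E[b^0+AQw]^4\le\gamma^4[b]^4,\qquad\E[AQw]^4\le\gamma^4[b]^4 .
\end{equation}

\emph{Step 2: three projections.} Let $H=\{p\in B:\|b^p\|^2>P^{-1/2}\|b\|^2\}$, and let $Q_1$ be
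the coordinate projection onto $\mathbb C^H$. Since $|H|\le P^{1/2}$, we have
$(\sum_{H}|c_p|^2)^2\le P^{-1/2}\sum_Hp|c_p|^4$, and so
\begin{equation}\label{q1}
\E[AQ_1w]^4\le2P^{-1/2}[b]^4 .
\end{equation}
Let $A_0$ be the restriction of $A$ to $\mathbb C^{B\setminus H}$. Let $Q_2$ be the orthogonal
projection onto the span of the eigenvectors of $A_0^*A_0$ with eigenvalue greater than
$P^{-1/8}\|b\|^2$. Its rank is at most $P^{1/8}$, because $\tr A_0^*A_0\le\|b\|^2$. For $p\notin H$
the basis vector $e_p$ satisfies
\[
P^{-1/8}\|b\|^2\|Q_2e_p\|_2^2\le\|A_0e_p\|^2\le P^{-1/2}\|b\|^2,
\]
while $Q_2e_p=0$ for $p\in H$. As $|(Q_2w)_p|\le\|Q_2e_p\|_2\|Q_2w\|_2$, it follows that
\begin{equation}\label{q2}
\E\|Q_2w\|_\infty^2\le P^{-3/8}P^{1/8}=P^{-1/4}.
\end{equation}
Finally, $Q_3=I-Q_1-Q_2$ is an orthogonal projection, and the operator norm of $AQ_3$ is at most
$P^{-1/16}\|b\|$.

Let $G$ be the matrix $(\langle f^p,b^q\rangle)_{p,q\in B}$. Then
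$\langle f,b\rangle=\langle f_0,b^0\rangle+\tr G$. Both $\E\langle F(\bar w),AQw\rangle$ and
$\E\langle F(\overline{Qw}),AQw\rangle$ equal $\tr(GQ)$. The terms of $f_{\bar w}$ of degree at
least two in $\bar w$ have mean zero against any affine function of $w$. Therefore, with
$c=b^0+AQ_3w$,
\begin{equation}\label{split}
\langle f,b\rangle=\E\langle f_{\bar w},c\rangle
+\sum_{i=1}^2\E\langle F(\overline{Q_iw}),AQ_iw\rangle\,.
\end{equation}

\emph{Step 3: the induction step.} For $i=1,2$, the estimates \eqref{m1}--\eqref{q2} and the
Cauchy--Schwarz inequality give
\[
\E\,\|F(\overline{Q_iw})\|_1\|AQ_iw\|\le\sqrt2\,\|f\|_1\|b\|\,,\qquad
\E\,\|F(\overline{Q_iw})\|_\infty[AQ_iw]\le\sqrt2\,\gamma P^{-1/8}\|f\|_\infty[b]\,.
\]
By the induction hypothesis and H\"older's inequality, each of the last two terms of \eqref{split}
has modulus at most $\sqrt2\,\gamma^\theta P^{-\theta/8}\Lambda'W$.

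For the first term we use Talagrand's inequality \cite[Theorem~2.1.13]{Ta}: a convex $1$-Lipschitz
function of independent complex variables of modulus at most one deviates from its mean by more
than $t$ with probability at most $Ce^{-t^2/C}$. The function $w\mapsto\|c\|$ is convex, has
Lipschitz constant at most $P^{-1/16}\|b\|$, and has mean at most $\|b\|$. With
$r=2(1-\theta)/\theta$ we obtain
\[
(\E\|c\|^r)^{1/r}\le\big(1+C\theta^{-1/2}P^{-1/16}\big)\|b\|\le\big(1+CP^{-\theta/8}\big)\|b\|\,,
\]
since $\theta^{-1/2}\le P^{1/32}$ and $\theta\le1/4$. Now apply the induction hypothesis,
H\"older's inequality with exponents $1/(1-\theta)$, $2/\theta$, $2/\theta$, and \eqref{m3}:
\begin{align*}
|\E\langle f_{\bar w},c\rangle|
&\le\Lambda'\|f\|_\infty^\theta\big(\E\|f_{\bar w}\|_1\big)^{1-\theta}
\big(\E\|c\|^r\big)^{\theta/2}\big(\E[c]^2\big)^{\theta/2}\\
&\le\gamma^\theta\big(1+CP^{-\theta/8}\big)\Lambda'W .
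\end{align*}
Altogether $|\langle f,b\rangle|\le\gamma^\theta(1+(C+3)P^{-\theta/8})\Lambda'W$. This is at most
$\Lambda W$ if we take $C_0=C+3$.
\end{proof}

\section{Sharp estimates without random signs}

\begin{theorem}\label{thmsid}
There is an absolute constant $C$ such that
\[
\frac{\sqrt{\log_2x}}{\log_3x}\,\sqrt{M(x)}\ll S(x)\ll(\log x)^C\sqrt{M(x)}\,.
\]
\end{theorem}

Before the proof we record two consequences. The second concerns \cite[Corollary~2]{DFOOS}, which
identifies $1/\sqrt2$ as the supremum of the admissible constants in \eqref{endpoint}. We find that
this supremum is attained.

\begin{corollary}\label{cor}
The error term in \eqref{old}, for $S(x)$ as well as for $\Sr(x)$, is
\[
\Delta(x)=-\frac{\log_3x-2-\log2+o(1)}{2\log_2x}\,.
\]
If $\sum a_nn^{-s}$ converges to a bounded function on $\re s>0$, then
\begin{equation}\label{endpoint}
\sum_{n\ge3}\frac{|a_n|}{\sqrt n}\exp\Big(\frac1{\sqrt2}\sqrt{\log n\log_2n}\Big)<\infty\,.
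\end{equation}
\end{corollary}

\begin{proof}
The formula follows from Theorems~\ref{thmrad} and~\ref{thmsid} and \eqref{Mrough}. The partial
sums of length $x$ of a Dirichlet series bounded by $1$ have supremum norm $\ll\log x$
\cite[Lemma~1.1]{BCQ}. So the terms with $x/2<n\le x$ contribute
$\ll e^{\Delta(x)T/\sqrt2}\log x\ll e^{-U}$ to \eqref{endpoint}. This is summable over $x=2^j$.
\end{proof}

\subsection{The upper estimate}

In this subsection $\theta=104/U$, so that $e^{2T\theta}=(\log x)^{208}$.

\begin{lemma}\label{friable}
For every prime $y$ with $T/8\le\log y\le2T$ and every polynomial $g$,
\[
\sum_{n\in\mathcal F(x/y,\,y)}|\hat g(n)|\le(\log x)^C\sqrt M\,\|g\|_1^{1-\theta}\|g\|_\infty^\theta\,.
\]
\end{lemma}

\begin{proof}
Let $X=x/y$ and $\alpha=\alpha(X,y)$. For $0\le j\le2\log_2x$ put
\[
I_j=\{p\le y:e^{jU}<p\le e^{(j+1)U}\},\qquad\mu_j=\sum_{p\in I_j}p^{-\alpha}.
\]
These sets cover the primes up to $y$. By \eqref{alpha} and Mertens' theorem, $\mu_0\ll\log_2x$ and
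$\mu_j\ll e^{5j}$ for $j\ge1$. Let $j_1=\frac1{20}\log_2x$. Then
$\sum_{1\le i\le j_1}\mu_i\ll(\log x)^{1/4}$, and \eqref{saddle} gives
$\sum_{i>j_1}\mu_i\le\log x/(j_1U)=20U$. Thus, uniformly in $j\ge1$,
\begin{equation}\label{mus}
\mu_1+\dots+\mu_j\ll e^{5j}\qquad\text{and}\qquad\mu_1+\dots+\mu_j=o(jU)\,.
\end{equation}

Call $j\ge1$ \emph{bad} for $n$ if $p^2\mid n$ for some $p\in I_j$, or if more than $e^{6j}$ primes
of $I_j$ divide $n$. Let $\mathcal A_j$ consist of the $n\in\mathcal F(X,y)$ whose largest bad index
is $j$, and let $\mathcal A_0$ consist of those with no bad index. It suffices to bound the sum over
one set $\mathcal A_j$. Put $B_0=I_0\cup\dots\cup I_j$, and let $n_0$ be the largest divisor of $n$
composed of primes from $B_0$. We claim that
\begin{equation}\label{tau}
\sum_{n\in\mathcal A_j}\tau(n_0)\le(\log x)^CM\,.
\end{equation}

Give each $y$-friable $n$ the probability $n^{-\alpha}/\zeta(\alpha,y)$. The exponents $v_p(n)$ are
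then independent geometric variables. By \eqref{rankin} and $\Psi(X,y)\le M$, the sum in
\eqref{tau} is $\ll M\log x\cdot\E(\tau(n_0)1_{\mathcal A_j})$. We have
\[
\E\,\tau(n_0)^2=\prod_{p\in B_0}\frac{1+p^{-\alpha}}{(1-p^{-\alpha})^2}\le e^{C(\mu_0+\dots+\mu_j)}.
\]
For $j\ge1$, a union bound and the exponential Markov inequality give
\[
\mathbb P(\mathcal A_j)\le\sum_{p\in I_j}p^{-2\alpha}+\exp(2\mu_j-e^{6j})
\ll e^{-jU/2}+\exp(2\mu_j-e^{6j})\,.
\]
By \eqref{mus}, $\mathbb P(\mathcal A_j)\,\E\,\tau(n_0)^2\ll e^{C\mu_0}$, and this also holds for
$j=0$. The Cauchy--Schwarz inequality now proves \eqref{tau}.

For each $i>j$, distribute the primes of $I_i$ independently and uniformly among
$\lceil e^{12i}\rceil$ boxes. Take the nonempty boxes, for all $i$, as the blocks $B_1,\dots,B_J$ of
Section~4. Fix $n\in\mathcal A_j$. For each $i>j$, its prime factors in $I_i$ are simple, and they
fall into different boxes with probability at least $1/2$. So $n\in\mathcal N$ with probability at
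least $(\log x)^{-2}$. Hence there is a choice of blocks for which
\[
\sum_{n\in\mathcal A_j}|\hat g(n)|\le(\log x)^2\sum_{n\in\mathcal A_j\cap\mathcal N}|\hat g(n)|
=(\log x)^2\langle g,b\rangle\,,
\]
with a suitable $b$ that is unimodular on $\mathcal A_j\cap\mathcal N$ and zero elsewhere.

Proposition~\ref{interp} applies, because $P_l>e^U\ge\theta^{-16}$ for all $l\geq1$. We have
$\Lambda\ll1$, since $\theta\sum_{p\le y}1/p\ll1$ and
$\sum_lP_l^{-\theta/8}\le\sum_i\lceil e^{12i}\rceil e^{-13i}\ll1$. Finally $[b]\le\sqrt x$, so
\eqref{tau} gives
\[
\|b\|^{1-\theta}[b]^\theta\le(\log x)^C\sqrt M\,(x/M)^{\theta/2}.
\]
By \eqref{Mrough}, $(x/M)^\theta\le e^{2T\theta}=(\log x)^{208}$.
\end{proof}

The reduction to partial derivatives in the next proof follows the pattern of \cite{DFOOS}.

\begin{proof}[Proof of the upper estimate in Theorem~\ref{thmsid}]
Let $f=\sum_{n\le x}a_nz(n)$ with $\|f\|_\infty=1$. Its degree is at most $L=\log x/\log2$. Put
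$r=1-1/L$ and $g_p(z)=(\partial f/\partial z_p)(rz)$. For $z,v$ on the torus, the function
$\lambda\mapsto f(rz+\lambda v)$ is bounded by $1$ on $|\lambda|\le1/L$. Cauchy's estimate, with a
suitable $v$, gives $\sum_p|g_p(z)|\le L$. Hence
\[
\sum_p\|g_p\|_1\le L\qquad\text{and}\qquad\|g_p\|_\infty\le L\,.
\]
Moreover $|\hat g_p(n)|\ge r^L|a_{pn}|\ge|a_{pn}|/4$, so that
\[
\sum_{n\le x}|a_n|\le1+4\sum_p\sum_{n\in\mathcal F(x/p,\,p)}|\hat g_p(n)|\,.
\]
H\"older's inequality gives
$\sum_{p\le e^{2T}}\|g_p\|_1^{1-\theta}\|g_p\|_\infty^\theta\le Le^{2T\theta}$. By
Lemma~\ref{friable}, the primes with $T/8\le\log p\le2T$ therefore contribute at most
$(\log x)^C\sqrt M$.

For every other prime we have $\sum_{n\in\mathcal F(x/p,p)}\tau(n)\le xe^{-(2+o(1))T}\le M$. If
$p>e^{2T}$, this follows from $\sum_{n\le x/p}\tau(n)\ll(x/p)\log x$. If $p<e^{T/8}$, it follows by
the Cauchy--Schwarz inequality from $\sum_{n\le x}\tau(n)^2\ll x(\log x)^3$ and
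$\Psi(x,e^{T/8})=xe^{-(4+o(1))T}$, see \eqref{rankin}. By \eqref{helson}, these primes contribute at
most $4\sqrt M\sum_p\|g_p\|_1\le4L\sqrt M$.
\end{proof}

\subsection{The lower estimate}

From now on $y$ is popular, $\alpha=\alpha(x,y)$, and $\Psi,N$ are as in \eqref{popular}. We shall
use integers with one prime factor $p$ in $(y,Ky]$. There are about $\Psi\log K$ of them, but they
involve about $KN$ variables, too many for independent signs. We therefore make the coefficients
multiplicative in the small primes, with a different twist for each $p$. Then, at every point of the
torus, most of the variables $z_p$ carry little weight.

The reason is that random multiplicative sums have small low moments. This phenomenon was
established by Harper \cite{Har}, and for friable sums by Hardy and Xu \cite{HX}. The passage to
an Euler product by Plancherel's theorem also comes from that work. The form we need,
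Lemma~\ref{chaos}, has a short direct proof.

Put $\delta=1-\alpha\asymp1/U$, and define $P$ by $P^\delta=\eta\log_2x$. Here $\eta>0$ is a small
absolute constant. It is subject to two conditions below, both arising from Chebyshev's bound
\begin{equation}\label{cheb}
\sum_{q\le P}\frac{\log q}{q^\alpha-1}\ll\frac{P^\delta}\delta\ll\eta\log y\,,
\end{equation}
in which the constants do not depend on $\eta$. Note that $\log P\asymp U\log_3x$, so that
$P=y^{o(1)}$. Define
\[
\mu=\sum_{q\le P}q^{-\alpha},\qquad k=\mu-\log_2y\,,\qquad K=\exp\Big(\frac{k^2}{16\mu}\Big).
\]
From $q^\delta\le1+\delta q^\delta\log q$ and \eqref{cheb} we get $\mu\ll\log_2x$. By Mertens'
theorem, $\sum_{q\le P}1/q=\log_2y+O(\log_3x)$. The primes in $(Pe^{-1/\delta},P]$ have reciprocal
sum $\sim1/\log_3x$, and they satisfy $q^\delta-1\gg\log_2x$. Hence $\mu>k\gg\log_2x/\log_3x$, and
\begin{equation}\label{K}
\frac{\log_2x}{(\log_3x)^2}\ll\log K\ll\log_2x\,,\qquad\sum_{y<p\le Ky}p^{-\alpha}\asymp\log K\,.
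\end{equation}
The last relation follows from Mertens' theorem, since $p^\delta\asymp\log y$ for $y<p\le Ky$.

For $w=(w_q)_{q\le P}$ on the torus $\T^{\pi(P)}$ let
\[
\mathcal E_w(t)=\prod_{q\le P}\big(1-w_qq^{-\alpha/2-it}\big)^{-1},\qquad
Z(w)=e^{-\mu}\int_{\mathbb R}\frac{|\mathcal E_w(t)|^2}{(1+t^2)^2}\,dt\,.
\]

\begin{lemma}\label{chaos}
If $w$ is uniformly distributed, then $\E Z(w)^{1/2}\ll K^{-2}$.
\end{lemma}

\begin{proof}
Let $\beta=1-k/(2\mu)\in[1/2,1]$ and $h=1/\log y=e^{k-\mu}$. Expanding each factor by the binomial
series gives
\[
G(t):=\mathcal E_w(t)^\beta=\sum_{P^+(d)\le P}\tau_\beta(d)\,w(d)\,d^{-\alpha/2-it},
\]
where $\tau_\beta$ is multiplicative, $0\le\tau_\beta\le1$ and $\tau_\beta(q)=\beta$. Since
$1+(h\log d)^2\ll d^h$, orthogonality and \eqref{cheb} give
\[
\E\big(|G(t)|^2+h^2|G'(t)|^2\big)\ll\sum_{P^+(d)\le P}\tau_\beta(d)^2d^{h-\alpha}
\ll\exp\Big(\beta^2\sum_{q\le P}q^{h-\alpha}\Big)\ll e^{\beta^2\mu}.
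\]
On an interval $I$ of length $h$, every $C^1$ function $G$ satisfies
\begin{equation}\label{sob}
\sup_I|G|^2\le\frac2h\int_I\big(|G|^2+h^2|G'|^2\big).
\end{equation}
So $\E\sup_I|\mathcal E_w|^{2\beta}\ll e^{\beta^2\mu}$. Cut $\mathbb R$ into such intervals and use
the subadditivity of $v\mapsto v^\beta$:
\[
\E Z^\beta\ll e^{(\beta^2-\beta)\mu}\sum_{l\in\mathbb Z}\frac{h^\beta}{(1+l^2h^2)^{2\beta}}
\ll h^{\beta-1}e^{-\beta(1-\beta)\mu}=e^{-k^2/(4\mu)}=K^{-4}.
\]
Finally, $\E Z^{1/2}\le(\E Z^\beta)^{1/(2\beta)}\ll K^{-2}$.
\end{proof}

Let $\mathcal M$ be the set of squarefree integers all of whose prime factors lie in $(P,y]$.

\begin{lemma}\label{sieve}
For $x/y^2\le X\le x/y$ we have
$\#\{m\in\mathcal M:m\le X\}\ll e^{-\mu}(X/x)^\alpha\Psi\log_2x$.
\end{lemma}

\begin{proof}
By \eqref{local} there are $\ll y^{-\alpha}(X/x)^\alpha\Psi$ elements $m\le X/y$. This is
acceptable, as $e^\mu\le(\log x)^C$. Every other $m$ satisfies
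$\log x\ll\log m=\sum_{q\mid m}\log q$. Write $m=qm'$ and sum first over $q$. Chebyshev's bound and
$\min(y,X/m')\le y^{1-\alpha}(X/m')^\alpha$ show that the number of these $m$ is
\[
\ll\frac{y^{1-\alpha}X^\alpha}{\log x}\,\Sigma\,,\qquad
\Sigma:=\sum_{m'\in\mathcal M,\ X/y^2<m'\le X}(m')^{-\alpha}.
\]
The left side of \eqref{cheb} is the mean of $\log d$ when each $P$-friable $d$ has probability
$d^{-\alpha}/\zeta(\alpha,P)$. So, for small $\eta$, Markov's inequality gives
$\sum_{d\in\mathcal F(y,P)}d^{-\alpha}\ge\zeta(\alpha,P)/2\ge e^\mu/2$. The products $dm'$ are
distinct $y$-friable integers in $(x/y^4,x]$. Applying \eqref{local} on dyadic intervals we get
$e^\mu\Sigma\ll x^{-\alpha}\Psi\log y$. It remains to note that
$y^{1-\alpha}\log y/\log x\asymp\log_2x$.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem~\ref{thmsid}]
Fix a smooth function $\psi:\mathbb R\to[0,1]$ that is supported in $[0,3]$ and equals $1$ on
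$[1,2]$. Put $R=y^{1/10}$ and
\[
\Phi_w(v)=\sum_{P^+(d)\le P}\psi(v-\log d)\,w(d)\,.
\]
In this proof $p$ runs over the primes in $(y,Ky]$, and $\mathcal M_p=\mathcal M\cap[x/(pR),x/p]$.
For points $\chi_p\in\T^{\pi(P)}$ and signs $\varepsilon_{p,m}$, both to be chosen, define
\[
c_{p,m}(w)=\Phi_{\chi_pw}\Big(\log\frac x{pm}\Big),\qquad
f(z)=\sum_pz_p\sum_{m\in\mathcal M_p}\varepsilon_{p,m}\,c_{p,m}(w)\,z(m)\,,
\]
where $w=(z_q)_{q\le P}$ and $\chi_pw$ is the coordinatewise product. The indices $n=pmd$ occurring
in $f$ are distinct, and they satisfy $n\le x$ and $d\le R$. The coefficient at $n$ has modulus
$\psi(\log(x/n))$.

\emph{Step 1: the sum of the coefficients.} Fix $p$. By \eqref{local}, the interval
$(e^{-2}x/p,\,e^{-1}x/p]$ contains at least $p^{-\alpha}\Psi/5$ integers that are $y$-friable.
Write each as $dm$, where $d$ is its largest $P$-friable divisor. By \eqref{local}, the number of
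those with $m$ not squarefree is
$\ll p^{-\alpha}\Psi\sum_{q>P}q^{-2\alpha}=o(p^{-\alpha}\Psi)$. By \eqref{local} and \eqref{cheb},
the number of those with $d>e^{-2}R$ is
\[
\ll\frac1{\log y}\sum_{q\le P}\sum_{j\ge1}\Psi\Big(\frac x{pq^j},y\Big)\log q\ll\eta\,p^{-\alpha}\Psi\,.
\]
All the others have $m\in\mathcal M_p$ and give a coefficient of modulus one. If $\eta$ is small
enough, \eqref{K} yields
\begin{equation}\label{l1}
\sum_n|\hat f(n)|\gg\Psi\log K\,.
\end{equation}

\emph{Step 2: the choice of the twists.} Take the $\chi_p$ independent and uniformly distributed,
and fix $w$. For $a=1$, and for every prime $a\in(P,y]$, put
\[
V_{p,a}=\sum_{m\in\mathcal M_p,\ a\mid m}|c_{p,m}(w)|^2 .
\]
Each $c_{p,m}$ is a sum of at most $R$ orthogonal terms. Hence, by \eqref{local}, the
Cauchy--Schwarz inequality and \eqref{popular},
\begin{equation}\label{V}
\E V_{p,a}\le\Psi\Big(\frac x{pa},y\Big)\ll(pa)^{-\alpha}\Psi\,,\qquad
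V_{p,a}\le R\,\E V_{p,a}\ll RMa^{-\alpha}.
\end{equation}
Next write $\Phi=\Phi_{\chi_pw}$, and group the $m\in\mathcal M_p$ according to the integer part $j$
of $\log(x/(pm))$. Lemma~\ref{sieve}, and \eqref{sob} with $h=1$, give
\[
V_{p,1}\ll e^{-\mu}M\log_2x\sum_{0\le j\le\log R}e^{-j\alpha}\sup_{[j,j+1]}|\Phi|^2
\ll e^{-\mu}M\log_2x\int_{\mathbb R}\big(|\Phi|^2+|\Phi'|^2\big)e^{-\alpha v}\,dv\,.
\]
The Fourier transform of $e^{-\alpha v/2}\Phi(v)$ is
$\mathcal E_{\chi_pw}(t)\int\psi(v)e^{-(\alpha/2+it)v}dv$, and this last integral is
$\ll(1+t^2)^{-1}$. The same holds for $\Phi'$, with $\psi'$ in place of $\psi$. By Plancherel's
theorem, $V_{p,1}\ll M\,Z(\chi_pw)\log_2x$. There are $\ll KN$ primes $p$, so Lemma~\ref{chaos} and
\eqref{K} give
\begin{equation}\label{Vhalf}
\E\sum_pV_{p,1}^{1/2}\ll K^{-1}N\sqrt{M\log_2x}\ll N\sqrt M\,.
\end{equation}

If $Y$ is a sum of independent variables with values in $[0,\lambda]$, then
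$\E e^{Y/\lambda}\le e^{2\E Y/\lambda}$, and so $\mathbb P(Y>2\E Y+t\lambda)\le e^{-t}$. We use this
with $t=\sqrt y$, noting that $R\sqrt y\le N$ and $MN\asymp\Psi$. By \eqref{K}, \eqref{V} and
\eqref{Vhalf}, each of the estimates
\begin{equation}\label{good}
\sum_pV_{p,1}^{1/2}\le CN\sqrt M\,,\qquad\sum_pV_{p,a}\le Ca^{-\alpha}\Psi\log K
\end{equation}
fails with probability at most $e^{-\sqrt y}$. Let $\mathcal W$ be the set of those $w$ whose
coordinates are $\lceil x^2\rceil$th roots of unity. Then $\log|\mathcal W|\ll P\log x=y^{o(1)}$. By
a union bound we can fix the $\chi_p$ so that \eqref{good} holds for all $w\in\mathcal W$ and all
$a$.

\emph{Step 3: the choice of the signs.} Let $w\in\mathcal W$. The elements of $\mathcal M$ are
squarefree, so by \eqref{good} the family $(c_{p,m}(w))$ satisfies the hypothesis of
Lemma~\ref{entropy} with $\sigma^2=C\Psi\log K$. Apply that lemma with $t=\sqrt N$, and take a
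union bound over $\mathcal W$. We obtain signs such that
\[
|f(z)|\ll N\sqrt M+\sqrt{N\Psi\log K}\ll\sqrt{N\Psi\log K}
\]
whenever $w\in\mathcal W$. Moving an arbitrary $w$ to the nearest point of $\mathcal W$ changes each
of the at most $x$ terms of $f$ by $O(x^{-2}\log x)$. Hence $\|f\|_\infty\ll\sqrt{N\Psi\log K}$.
Together with \eqref{l1}, \eqref{popular} and \eqref{K}, this gives
\[
S(x)\gg\sqrt{\frac{\Psi\log K}N}\asymp\sqrt{M\log K}\gg\frac{\sqrt{\log_2x}}{\log_3x}\,\sqrt M\,.
\qedhere
\]
\end{proof}

\end{document}
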